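\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\DeclareMathOperator{\dimp}{dim_p}
\DeclareMathOperator{\udimm}{\overline{dim}_M}
\DeclareMathOperator{\ldimm}{\underline{dim}_M}
\DeclareMathOperator{\dimd}{dim_{\Theta}}
\DeclareMathOperator{\dimphi}{\overline{dim}_{\Phi}}
\newcommand{\dimas}{\operatorname{dim}_{\mathrm{A}}^{\theta}}

\begin{document}

\title{Measures matching packing numbers at all pairs of scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Minkowski dimensions of a compact metric space are known to be attained by fully supported measures. We strengthen this to a statement about all pairs of scales: every compact metric space carries a measure for which $\mu(B(x,R))/\mu(B(x,r))$ is bounded by a local packing number times a factor of order $\log^2(1/r)$. This factor is optimal already on the real line, and we characterise the regular error terms that can replace it. It follows that a single measure attains the Minkowski dimensions, the packing dimension, the quasi-Assouad dimension, and the whole Assouad spectrum of a compact doubling space. The construction also gives a local form of the theorem of Vol'berg and Konyagin.
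\end{abstract}

\maketitle

\section{Introduction}

Falconer, Fraser, and K\"aenm\"aki \cite[Theorem 2.1]{FFK} proved that the upper and lower Minkowski dimensions of a compact metric space $X$ are the minima of the corresponding dimensions of measures fully supported on $X$. For the upper dimension, a result of this type goes back to Tricot \cite[Lemma 4]{Tricot}. These theorems concern one scale at a time. When two scales are involved, the basic result is that of Vol'berg and Konyagin \cite{VK}, extended to complete spaces by Luukkainen and Saksman \cite{LS}: the Assouad dimension of a doubling space is the infimum, but not always the minimum, of the Assouad dimensions of its measures. Between these two extremes lie the Assouad spectrum, the quasi-Assouad dimension, and the $\Phi$-dimensions. For each of them the dimension of a measure is known to be at least that of its support; see \cite[Proposition 4.3]{FFK}, \cite{HHT}, and \cite{HH}, respectively. We are not aware of an earlier general converse.

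We obtain such converses from one inequality, in which no dimension appears. Every compact metric space carries a fully supported probability measure $\mu$ such that
\begin{equation} \label{eq:intro}
  \frac{\mu(B(x,R))}{\mu(B(x,r))} \le 25\log_2^2(4/r)\, N_{r/4}(B(x,5R))
\end{equation}
for all $x \in X$ and $0<r\le R<1$, where $N_r(A)$ is the largest cardinality of an $r$-separated subset of $A$; see Theorem \ref{thm:log}. The case $R=\tfrac12$ contains the theorem of Falconer, Fraser, and K\"aenm\"aki, and the case $R=r^\theta$ shows that the same measure attains the Assouad spectrum; see Theorem \ref{thm:spectrum}. With a different measure, the logarithmic factor can be traded for $\eps^{-2}(R/r)^\eps$; see Theorem \ref{thm:power}. This gives a variational principle for every $\Phi$-dimension, and in Theorem \ref{thm:attained} we determine exactly for which $\Phi$ the infimum is always attained.

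The last section shows that the estimates cannot be improved. There is a countable compact subset of the real line on which neither $\log^2(1/r)$ nor $\eps^{-2}$ can be replaced by a quantity of smaller order; see Theorem \ref{thm:line}. Moreover, among error terms which change by a bounded factor when a radius is doubled, our construction achieves every one that is valid for all compact metric spaces; see Theorem \ref{thm:necessary}.

The measure is not built by distributing mass from one scale to the next. It is a limit of stationary distributions of Markov chains which jump at all scales, and the estimate comes from testing stationarity against one Lipschitz function. Two ideas from other fields should be credited. Testing an adjoint equation against a cut-off function is how doubling is proved for adjoint solutions of elliptic equations; see Fabes and Stroock \cite{FS}. On a tree, our construction resembles the fixed share algorithm of Herbster and Warmuth \cite{HW}, and the proof of Theorem \ref{thm:necessary} is modelled on the adversary argument by which Adamskiy, Koolen, Chernov, and Vovk \cite{AKCV} show that algorithm to be optimal.

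\section{Ratios of measures of balls}

Throughout, $(X,d)$ is a non-empty metric space, and $B(x,r)$ and $U(x,r)$ are the closed and open balls. A set is \emph{$r$-separated} if its distinct points are at distance greater than $r$, and $N_r(A)$ is the largest cardinality of an $r$-separated subset of $A$. Note that $N_r(A)$ increases with $A$ and decreases with $r$. Every point of $A$ is within distance $r$ of any maximal $r$-separated subset of $A$. To radii $0<r\le R<1$ we always associate the integers $0\le m<n$ determined by
\begin{equation} \label{eq:mn}
  2^{-m-1}\le R<2^{-m} \quad\text{and}\quad 2^{-n}<r\le 2^{-n+1}.
\end{equation}
They satisfy $R/r<2^{n-m}\le 4R/r$ and $n+1\le\log_2(4/r)$.

A \emph{weight} is a positive function $w$ on the pairs of integers $0\le m<n$. We call it \emph{admissible} with constant $A$ if there is a sequence $(\Lambda_m)_{m\ge0}$ such that $\Lambda_0=1$, $\Lambda_m\le\Lambda_{m+1}\le\tfrac32\Lambda_m$, and
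\begin{equation} \label{eq:admissible}
  \sum_{n>m} w(m,n)\Lambda_n \le A(\Lambda_{m+1}-\Lambda_m)
\end{equation}
for all $m\ge0$. The following theorem is the source of all our upper bounds. The auxiliary measure $\nu$ ensures full support, and it will also take care of the packing dimension.

\begin{theorem} \label{thm:main}
  Let $X$ be a compact metric space, $\nu$ a fully supported Borel probability measure on $X$, and $w$ a weight which is admissible with constant $A$ and sequence $(\Lambda_m)$. Then there is a fully supported Borel probability measure $\mu$ on $X$ such that
  \begin{align}
    w(m,n)\,\mu(B(x,R)) &\le 5A\,N_{r/4}(B(x,5R))\,\mu(B(x,r)), \label{eq:main1} \\
    \nu(B(x,r/8)) &\le 5\Lambda_n\,\mu(B(x,r)) \label{eq:main2}
  \end{align}
  for all $x\in X$ and $0<r\le R<1$.
\end{theorem}

\begin{proof}
  Assume first that $X$ is finite, and allow $\nu$ to be any probability measure on $X$. For $0\le j<k$ write $\lambda_{j,k}=w(j,k)\Lambda_k/A$, so that $\sum_{k>j}\lambda_{j,k}\le\Lambda_{j+1}-\Lambda_j$. For $y\in X$ let $\sigma^y_{j,k}$ be the uniform distribution on a maximal $2^{-k-1}$-separated subset of $B(y,2^{-j})$. For $f\colon X\to\R$ define
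  \begin{equation*}
    \LL f(y) = \int (f(z)-f(y))\,d\nu(z) + \sum_{0\le j<k}\lambda_{j,k}\int (f(z)-f(y))\,d\sigma^y_{j,k}(z).
  \end{equation*}
  If $j$ is large, then $\sigma^y_{j,k}=\delta_y$ and the corresponding terms vanish. The remaining coefficients have a finite sum, so $I+t\LL$ is a stochastic matrix for small $t>0$. Let $\mu$ be a stationary distribution of this matrix. Then $\int\LL f\,d\mu=0$ for every $f$.

  Fix $x\in X$ and $0\le m<n$. Write $B=B(x,2^{-n})$ and
  \begin{equation*}
    f(z)=\min\{1,\max\{0,2-2^{n+1}d(x,z)\}\}.
  \end{equation*}
  This function is $2^{n+1}$-Lipschitz, equals $1$ on $B(x,2^{-n-1})$, and vanishes outside $B$. Therefore
  \begin{align}
    f(z)-f(y) &\ge f(z)-\mathbf{1}_B(y) &&\text{for all $y$ and $z$}, \label{eq:test1} \\
    f(z)-f(y) &\ge -\min\{1,2^{n+1-j}\}\mathbf{1}_B(y) &&\text{if } d(y,z)\le2^{-j}. \label{eq:test2}
  \end{align}
  We apply \eqref{eq:test1} to the integral against $\nu$ and to the term $(j,k)=(m,n)$, and \eqref{eq:test2} to all other terms. The total coefficient of $-\mathbf{1}_B(y)$ is at most
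  \begin{equation*}
    1+\sum_{j\ge0}(\Lambda_{j+1}-\Lambda_j)\min\{1,2^{n+1-j}\} \le \Lambda_n+\sum_{j\ge n}\tfrac12(\tfrac32)^{j-n}\Lambda_n2^{n+1-j} = 5\Lambda_n,
  \end{equation*}
  and hence
  \begin{equation} \label{eq:test3}
    \LL f(y) \ge \int f\,d\nu+\lambda_{m,n}\int f\,d\sigma^y_{m,n}-5\Lambda_n\mathbf{1}_B(y).
  \end{equation}
  If $y\in B(x,2^{-m})$, then $x\in B(y,2^{-m})$. By maximality, the support of $\sigma^y_{m,n}$ then contains a point of $B(x,2^{-n-1})$, where $f=1$. This support lies in $B(x,2^{1-m})$, so it has at most $N_{2^{-n-1}}(B(x,2^{1-m}))$ points. Integrating \eqref{eq:test3} against $\mu$ thus gives
  \begin{equation} \label{eq:dyadic}
    \nu(U(x,2^{-n-1}))+\frac{\lambda_{m,n}\,\mu(U(x,2^{-m}))}{N_{2^{-n-1}}(B(x,2^{1-m}))} \le 5\Lambda_n\,\mu(B(x,2^{-n})).
  \end{equation}

  Now let $X$ be compact. Choose finite sets $F_1\subset F_2\subset\cdots$ whose union $F$ is dense, and probability measures $\nu_i$ on $F_i$ converging weakly to $\nu$. Let $\mu_i$ be the measure constructed above from $F_i$ and $\nu_i$. After passing to a subsequence, $\mu_i$ converges weakly to a probability measure $\mu$. If $x\in F_i$, then \eqref{eq:dyadic} holds for $\nu_i$ and $\mu_i$, and it remains true when the packing number is computed in $X$ instead of $F_i$. The balls measured on the left are open and the one on the right is closed. Hence \eqref{eq:dyadic} holds for $\nu$ and $\mu$ at every point of $F$.

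  Finally, let $x\in X$ and $0<r\le R<1$. By \eqref{eq:mn}, every $x'\in F$ close enough to $x$ satisfies
  \begin{align*}
    B(x,R)&\subset U(x',2^{-m}), & B(x',2^{1-m})&\subset B(x,5R), \\
    B(x,r/8)&\subset U(x',2^{-n-1}), & B(x',2^{-n})&\subset B(x,r).
  \end{align*}
  Since $2^{-n-1}\ge r/4$, the inequality \eqref{eq:dyadic} at $x'$ implies \eqref{eq:main1} and \eqref{eq:main2}. The latter shows that $\mu$ is fully supported.
\end{proof}

Every compact metric space carries a fully supported probability measure $\nu$, so it only remains to find admissible weights. Two choices are of particular interest.

\begin{theorem} \label{thm:log}
  Every compact metric space $X$ carries a fully supported Borel probability measure $\mu$ satisfying \eqref{eq:intro} for all $x\in X$ and $0<r\le R<1$.
\end{theorem}

\begin{proof}
  Let $w(m,n)=(n+1)^{-2}$ and $\Lambda_m=\sqrt{m+1}$. Then $\Lambda_{m+1}\le\sqrt2\Lambda_m$ and
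  \begin{equation*}
    \sum_{n>m}w(m,n)\Lambda_n \le \frac{2}{\sqrt{m+1}} \le \frac{5}{\sqrt{m+2}+\sqrt{m+1}} = 5(\Lambda_{m+1}-\Lambda_m).
  \end{equation*}
  Apply Theorem \ref{thm:main} with $A=5$ and recall that $n+1\le\log_2(4/r)$.
\end{proof}

The second choice is invariant under scaling, which allows us to treat unbounded spaces.

\begin{theorem} \label{thm:power}
  Let $X$ be a metric space whose closed balls are compact, and let $0<\eps\le1$. Then there is a fully supported locally finite Borel measure $\mu$ on $X$ such that
  \begin{equation*}
    \frac{\mu(B(x,R))}{\mu(B(x,r))} \le \frac{216}{\eps^2}\Bigl(\frac Rr\Bigr)^{\eps}N_{r/4}(B(x,6R))
  \end{equation*}
  for all $x\in X$ and $0<r\le R<\infty$.
\end{theorem}

\begin{proof}
  Let $w(m,n)=2^{-\eps(n-m)}$ and $\Lambda_m=2^{\eps m/2}$. Summing a geometric series shows that \eqref{eq:admissible} holds with $A=(2^{\eps/2}-1)^{-2}\le9\eps^{-2}$. Moreover, $1/w(m,n)\le4(R/r)^\eps$. Fix $x_0\in X$ and apply Theorem \ref{thm:main} to $B(x_0,k)$ with the metric $d/k$, where $k\ge2$. In terms of the metric $d$, we obtain a measure $\mu_k$ with support $B(x_0,k)$ such that
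  \begin{equation} \label{eq:power}
    \mu_k(B(x,R)) \le 180\eps^{-2}(R/r)^\eps N_{r/4}(B(x,5R))\,\mu_k(B(x,r))
  \end{equation}
  for all $x\in B(x_0,k)$ and $0<r\le R<k$. Normalise it so that $\mu_k(B(x_0,1))=1$. By \eqref{eq:power}, the sequence $(\mu_k)$ is bounded on each ball. A subsequence therefore converges vaguely to a locally finite measure $\mu$, and $\mu(B(x_0,1))\ge1$. Along this subsequence,
  \begin{equation*}
    \mu(B(x,R))\le\liminf_k\mu_k(B(x,\tfrac65R)) \quad\text{and}\quad \limsup_k\mu_k(B(x,r))\le\mu(B(x,r)).
  \end{equation*}
  Using \eqref{eq:power} with $\tfrac65R$ in place of $R$ gives the claimed inequality with the denominator cleared. Taking $R$ large in it shows that every ball has positive measure.
\end{proof}

Closed balls in a complete doubling space are compact. If the packing numbers of such a space satisfy $N_r(B(x,R))\le C(R/r)^s$, then Theorem \ref{thm:power} gives a doubling measure with exponent $s+\eps$. This is the theorem of \cite{VK,LS}; other constructions of doubling measures are given in \cite{Wu,KRS}. What is new in Theorem \ref{thm:power} is that the bound is the actual packing number of the ball, for each centre and each pair of radii, and that no growth condition is assumed.

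\section{Minkowski dimension and Assouad spectrum}

Let $X$ be compact and let $\mu$ be a fully supported finite Borel measure on $X$. Write
\begin{equation*}
  N(R,r)=\sup_{x\in X}N_r(B(x,R)) \quad\text{and}\quad M_\mu(R,r)=\sup_{x\in X}\frac{\mu(B(x,R))}{\mu(B(x,r))}.
\end{equation*}
The following standard volume argument shows that the packing number in \eqref{eq:intro} is the right main term.

\begin{lemma} \label{thm:volume}
  We have $N(R/4,2r)\le M_\mu(R,r)$ for all $0<r\le R$.
\end{lemma}

\begin{proof}
  Let $y_1,\ldots,y_k\in B(x,R/4)$ be $2r$-separated, with $\mu(B(y_i,r))$ smallest for $i=1$. We may assume that $k\ge2$, and then $r<R/4$. The balls $B(y_i,r)$ are disjoint and contained in $B(y_1,R)$, so $k\mu(B(y_1,r))\le\mu(B(y_1,R))$.
\end{proof}

The \emph{upper Minkowski dimensions} of $X$ and $\mu$ are
\begin{equation*}
  \udimm(X)=\limsup_{r\downarrow0}\frac{\log N_r(X)}{-\log r} \quad\text{and}\quad \udimm(\mu)=\limsup_{r\downarrow0}\sup_{x\in X}\frac{\log\mu(B(x,r))}{\log r},
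\end{equation*}
and the \emph{lower Minkowski dimensions} $\ldimm$ are defined with lower limits; see \cite[\S 2]{FFK}. For $0<\theta<1$, the \emph{Assouad spectra} of Fraser and Yu \cite{FY} and of Hare and Troscheit \cite{HT} are
\begin{equation*}
  \dimas(X)=\limsup_{r\downarrow0}\frac{\log N(r^\theta,r)}{(\theta-1)\log r} \quad\text{and}\quad \dimas(\mu)=\limsup_{r\downarrow0}\frac{\log M_\mu(r^\theta,r)}{(\theta-1)\log r}.
\end{equation*}
All of these take values in $[0,\infty]$. The \emph{density dimension} $\dimd(\mu)$ is the infimum of those $s\ge0$ for which $\liminf_{r\downarrow0}r^{-s}\mu(B(x,r))>0$ at every $x\in X$. By \cite[Theorem 3.5]{FFK}, the packing dimension $\dimp(X)$ of a compact doubling space is the minimum of $\dimd(\mu)$ over fully supported finite Borel measures.

\begin{theorem} \label{thm:spectrum}
  Every compact metric space $X$ carries a fully supported Borel probability measure $\mu$ such that
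  \begin{equation*}
    \udimm(\mu)=\udimm(X), \quad \ldimm(\mu)=\ldimm(X), \quad\text{and}\quad \dimas(\mu)=\dimas(X),
  \end{equation*}
  the last equality holding at every continuity point of $\theta\mapsto\dimas(X)$, and hence for all but countably many $\theta$. If $X$ is doubling, then it holds for every $0<\theta<1$, and also $\dimd(\mu)=\dimp(X)$. In each of these equalities, no fully supported finite Borel measure has a smaller dimension.
\end{theorem}

\begin{proof}
  Let $\mu$ be the measure constructed in the proof of Theorem \ref{thm:log}. If $X$ is doubling, we choose $\nu$ in that construction so that $\dimd(\nu)=\dimp(X)$. Let $\mu'$ be any fully supported finite Borel measure.

  By compactness, $\kappa=\inf_x\mu(B(x,\tfrac12))>0$. From \eqref{eq:intro} with $R=\tfrac12$, and from the disjointness of $r$-balls with $2r$-separated centres, we get
  \begin{equation*}
    \inf_{x\in X}\mu(B(x,r))\ge\frac{\kappa}{25\log_2^2(4/r)N_{r/4}(X)} \quad\text{and}\quad \inf_{x\in X}\mu'(B(x,r))\le\frac{\mu'(X)}{N_{2r}(X)}
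  \end{equation*}
  for $r\le\tfrac12$. This proves the claims on the Minkowski dimensions.

  For $a,b>0$ write
  \begin{equation*}
    \gamma_{a,b}(\theta)=\limsup_{r\downarrow0}\frac{\log N(ar^\theta,br)}{-\log r}.
  \end{equation*}
  The function $\gamma(\theta)=\gamma_{1,1}(\theta)=(1-\theta)\dimas(X)$ is non-increasing, so it has at most countably many discontinuities. By Lemma \ref{thm:volume} and \eqref{eq:intro},
  \begin{equation*}
    \gamma_{1/4,2}(\theta)\le(1-\theta)\dimas(\mu') \quad\text{and}\quad (1-\theta)\dimas(\mu)\le\gamma_{5,1/4}(\theta).
  \end{equation*}
  It therefore suffices to show that $\gamma_{a,b}(\theta)=\gamma(\theta)$. If $\theta'<\theta<\theta''$, then $(br)^{\theta''}\le ar^\theta\le(br)^{\theta'}$ for small $r$, and so $\gamma(\theta'')\le\gamma_{a,b}(\theta)\le\gamma(\theta')$. This settles the continuity points. If $X$ is doubling, then $N(aR,br)$ and $N(R,r)$ are comparable with constants independent of $R$ and $r$, which settles every $\theta$.

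  Finally, \eqref{eq:main2} with $\Lambda_n=\sqrt{n+1}$ gives $\nu(B(x,r/8))\le5\sqrt{\log_2(4/r)}\,\mu(B(x,r))$. Hence $\dimd(\mu)\le\dimd(\nu)$, and the claim on the packing dimension follows from \cite[Theorem 3.5]{FFK}.
\end{proof}

In \cite{FFK} the packing number counts disjoint balls of radius $r$. That number lies between $N_{2r}$ and $N_r$, so by the proof above the choice of convention has no effect on Theorem \ref{thm:spectrum}. At a discontinuity of the spectrum of a non-doubling space, we claim only that $\dimas(\mu)$ lies between the two one-sided limits of $\dimas(X)$.

The measure in Theorem \ref{thm:spectrum} cannot in general be doubling: by \cite[Proposition 4.4]{FFK}, there are compact subsets of Euclidean space on which no doubling measure attains even the upper Minkowski dimension. Theorem \ref{thm:power} shows that, on a compact doubling space, one doubling measure comes within $\eps$ of both Minkowski dimensions and of the entire spectrum.

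\section{Intermediate Assouad dimensions}

A \emph{dimension function} is a map $\Phi\colon(0,1)\to[0,\infty)$ for which $R\mapsto R^{1+\Phi(R)}$ is non-decreasing. Let us call $(R,r)$ a \emph{$\Phi$-pair} if $0<r\le R^{1+\Phi(R)}$. Following Garc\'ia, Hare, and Mendivil \cite{GHM}, the \emph{upper $\Phi$-dimension} $\dimphi(X)$ is the infimum of those $s\ge0$ for which there is $C$ such that $N(R,r)\le C(R/r)^s$ for all $\Phi$-pairs with $R$ sufficiently small. Replacing $N$ by $M_\mu$ defines $\dimphi(\mu)$; see Hare and Hare \cite{HH}. The choice $\Phi=0$ gives the Assouad dimension. Positive constants give the upper Assouad spectrum, whose limit as the constant tends to zero is the \emph{quasi-Assouad dimension} \cite{LX,HHT}.

If $(R,r)$ is a $\Phi$-pair and $R<\tfrac16$, then so are $(4R,r/2)$ and $(6R,r/4)$. By Lemma \ref{thm:volume}, we thus have $\dimphi(X)\le\dimphi(\mu)$ for every fully supported $\mu$. In the other direction, $\dimphi(\mu)\le\dimphi(X)+\delta$ as soon as
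\begin{equation} \label{eq:phi}
  M_\mu(R,r)\le C(R/r)^\delta N(6R,r/4)
\end{equation}
for some $C$ and all $\Phi$-pairs with $R$ sufficiently small. Neither observation requires $X$ to be doubling.

\begin{theorem} \label{thm:phi}
  If $X$ is a compact metric space and $\Phi$ is a dimension function, then
  \begin{equation*}
    \dimphi(X)=\inf\{\dimphi(\mu):\mu\text{ is a fully supported finite Borel measure on }X\}.
  \end{equation*}
  For each $\eps>0$, one measure comes within $\eps$ of the infimum for all $\Phi$. The measure of Theorem \ref{thm:spectrum} attains the infimum whenever $\Phi(R)\log(1/R)/\log\log(1/R)\to\infty$ as $R\downarrow0$. In particular, it attains the whole upper Assouad spectrum and the quasi-Assouad dimension of $X$.
\end{theorem}

\begin{proof}
  The measure of Theorem \ref{thm:power} satisfies \eqref{eq:phi} with $\delta=\eps$, which proves the first two claims. Under the growth assumption on $\Phi$, for each $\delta>0$ we have $\log_2(4/R)\le R^{-\delta\Phi(R)/2}\le(R/r)^{\delta/2}$ for all $\Phi$-pairs with $R$ sufficiently small. Since $\log_2(4/r)=\log_2(4/R)+\log_2(R/r)$, the estimate \eqref{eq:intro} implies \eqref{eq:phi} for every $\delta>0$.
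\end{proof}

If the measure is allowed to depend on $\Phi$, much less is needed for the infimum to be attained. Write
\begin{equation*}
  g(m)=\inf\{\Phi(R)\log_2(1/R):2^{-m-1}\le R<2^{-m}\}
\end{equation*}
for $m\ge0$. A set $D$ of non-negative integers has \emph{Banach density zero} if $\sup_m\#(D\cap[m,m+k))/k\to0$ as $k\to\infty$.

\begin{theorem} \label{thm:attained}
  Let $\Phi$ be a dimension function. The infimum in Theorem \ref{thm:phi} is attained for every compact metric space if and only if $D_K=\{m:g(m)\le K\}$ has Banach density zero for every $K\ge1$. In particular, it is attained whenever $\Phi(R)\log(1/R)\to\infty$ as $R\downarrow0$.
\end{theorem}

\begin{proof}
  Suppose that every $D_K$ has Banach density zero. Define
  \begin{equation*}
    \eps_m=\frac1{2+g(m)}, \quad \Lambda_m=\prod_{j<m}(1+\eps_j), \quad\text{and}\quad w(m,n)=\frac{\eps_m\Lambda_m}{(n-m)^2\Lambda_n}.
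  \end{equation*}
  Then $w$ is admissible with constant $\pi^2/6$. Let $\mu$ be given by Theorem \ref{thm:main}. For every $K$ we have $\sum_{j=m}^{n-1}\eps_j\le(n-m)/K+\#(D_K\cap[m,n))$. Hence for each $\delta>0$ there is $C$ such that $\Lambda_n/\Lambda_m\le C2^{\delta(n-m)/2}$ for all $m<n$. If $(R,r)$ is a $\Phi$-pair, then $2^{n-m}>R/r\ge2^{g(m)}$, and so
  \begin{equation*}
    \frac1{w(m,n)}\le C(2+n-m)(n-m)^22^{\delta(n-m)/2}\le C'(R/r)^\delta.
  \end{equation*}
  Thus \eqref{eq:phi} holds for every $\delta>0$, and $\dimphi(\mu)=\dimphi(X)$.

  Suppose then that some $D_K$ does not have Banach density zero. The set $X=\{0\}\cup\{2^{-k}:k\ge1\}$ satisfies $\dimphi(X)=0$. Let $\mu$ be fully supported on $X$ with $\dimphi(\mu)<\infty$, and write $a_m=\mu([0,2^{-m-1}])$. For $m\in D_K$ choose $2^{-m-1}\le R_m<2^{-m}$ with $\Phi(R_m)\log_2(1/R_m)\le K+1$. Then $(R_m,r)$ is a $\Phi$-pair for all $r\le2^{-K-1}R_m$. Around the point $2^{-m-1}$, the ball of radius $2^{-K-1}R_m$ is a singleton and the ball of radius $R_m$ has measure at least $a_m$. Consequently, there is $0<c<1$ such that $a_{m+1}\le(1-c)a_m$ for all large $m\in D_K$.

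  By assumption, there are $\eta>0$ and intervals $[m,n)$, with $m$ and $n-m$ arbitrarily large, which contain at least $\eta(n-m)$ elements of $D_K$. After shortening them, we may assume that $m\in D_K$. Balls centred at the origin now give
  \begin{equation*}
    M_\mu(R_m,2^{-n-1})\ge a_m/a_n\ge(1-c)^{-\eta(n-m)}.
  \end{equation*}
  As $R_m/2^{-n-1}\le2^{n-m+1}$, it follows that $\dimphi(\mu)\ge-\eta\log_2(1-c)>0$.
\end{proof}

\section{Optimal error terms}

Our first lower bound holds on the real line. It applies even if the local packing number is replaced by its supremum over all centres.

\begin{theorem} \label{thm:line}
  There is a countable compact set $X\subset[0,1]$ with the following property. For every fully supported finite Borel measure $\mu$ on $X$ and every $T=4^p$ with $p\ge6$ an integer, there are $4^{-4T}\le r<R<1$ such that
  \begin{equation*}
    M_\mu(R,r)>2^{-11}T^2N(R,r).
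  \end{equation*}
\end{theorem}

\begin{proof}
  We identify $\omega\in\{0,1\}^\N$ with the number $3\sum_{i\ge1}\omega_i4^{-i}$. Two sequences are then within distance $4^{-k}$ if and only if their first $k$ digits agree. So balls of radius $4^{-k}$ are cylinders of length $k$, and $N_{4^{-k}}(A)$ is the number of such cylinders meeting $A$. For a word $e\in\{0,1\}^T$, let $t(e)$ be the position of its last $1$, with $t(0^T)=0$. Define
  \begin{equation*}
    W_T=\{0^{T-1}1\,e\,v\,000\cdots : e\in\{0,1\}^T \text{ and } v\in\{0,1\}^{2(T-t(e))}\}
  \end{equation*}
  and $X=\{0\}\cup\bigcup_{p\ge1}W_{4^p}$. This set is countable and compact. Note that sequences in $W_T$ vanish after position $4T$.

  Fix $T=4^p$ with $p\ge6$. For a word $u$ of length $|u|\le T$, let $[u]$ be the set of points of $X$ beginning with $0^{T-1}1u$. We first show that
  \begin{equation} \label{eq:count}
    N(4^{-T-m},4^{-4T+2t})\le2\cdot2^{t-m}4^{T-t}
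  \end{equation}
  for all $0\le m<t\le T$. Consider a cylinder of length $T+m$. If it has a $1$ among its first $T-1$ digits, then it contains at most one point of $X$. If it begins with $0^T$, then all its points in $X$ begin with $0^{4T-1}$. In both cases, its points in $X$ lie in one cylinder of length $4T-2t$. It remains to consider $[u]$ with $|u|=m$. For each $e\in\{0,1\}^T$ extending $u$, the set $[e]$ meets $4^{T-\max\{t,t(e)\}}$ cylinders of length $4T-2t$. There are $2^{t-m}$ such words with $t(e)\le t$, and at most $2^{t+i-m-1}$ with $t(e)=t+i$ for each $i\ge1$. As $1+\sum_{i\ge1}2^{i-1}4^{-i}\le2$, we obtain \eqref{eq:count}.

  Write $L=2^{-11}T^2$ and suppose that $M_\mu(R,r)\le LN(R,r)$ for all $4^{-4T}\le r<R<1$. Let $e\in\{0,1\}^T$ extend $u$, where $|u|=m<t=t(e)$. The set $[e]$ is a disjoint union of $4^{T-t}$ balls of radius $4^{-4T+2t}$. Comparing each of them with the ball $[u]$ and using \eqref{eq:count}, we get
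  \begin{equation} \label{eq:leaf}
    \mu([e])\ge\frac{2^{m-t}}{2L}\mu([u]).
  \end{equation}
  Define
  \begin{equation*}
    h_m=\min_{|u|=m}\frac{\mu([u])}{\mu([u0^{T-m}])} \quad (m\le T) \qquad\text{and}\qquad \alpha_m=\min_{|u|=m}\frac{\mu([u1])}{\mu([u])} \quad (m<T).
  \end{equation*}
  Then $h_T=1$ and $\alpha_m\le1$. Since $\mu([u0])\le(1-\alpha_m)\mu([u])$ when $|u|=m$, we have
  \begin{equation} \label{eq:rec1}
    h_m\ge\exp(\alpha_m)h_{m+1}.
  \end{equation}
  In particular, $h_m$ is non-increasing in $m$.

  Let $s=2p+1$, so that $2^s=2T$, and fix $u$ with $|u|=m<T$. For $m<t\le T-s$, consider the words $a$ of length $t-m$ which begin and end with $1$ and do not contain $s$ consecutive zeros. Among the words of this length which begin and end with $1$, the proportion containing such a run is at most $T2^{-s}=\tfrac12$. So there are at least $2^{t-m-3}$ words $a$. As $t$ and $a$ vary, the sets $[ua0^s]$ are pairwise disjoint subsets of $[u1]$, because the first run of $s$ zeros in $a0^s$ is at its end. By \eqref{eq:leaf},
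  \begin{equation*}
    \mu([ua0^s])\ge h_{t+s}\,\mu([ua0^{T-t}])\ge h_{t+s}\frac{2^{m-t}}{2L}\mu([u]).
  \end{equation*}
  Summing over $a$ and $t$ gives
  \begin{equation} \label{eq:rec2}
    \alpha_m\ge\frac1{16L}\sum_{j=m+s+1}^Th_j.
  \end{equation}

  We show that \eqref{eq:rec1} and \eqref{eq:rec2} are incompatible with $\alpha_m\le1$. Write $\ell_k=2^{-k}T$ and $H_k=h_{\ell_k}$. If $0\le k\le p-1$, then $\ell_k\ge2^{p+1}\ge8s$, as $p\ge6$. For each of the $\ell_k/4$ integers $\ell_k/2\le m<3\ell_k/4$, the sum in \eqref{eq:rec2} thus contains at least $\ell_k/8$ terms with $j\le\ell_k$. Therefore
  \begin{equation} \label{eq:rec3}
    \alpha_m\ge\frac{\ell_kH_k}{128L}=\frac{16\ell_kH_k}{T^2}.
  \end{equation}
  By \eqref{eq:rec1}, it follows that $H_{k+1}\ge H_k\exp(4^{1-k}H_k)$. Since $H_0=1$ and $\exp(4)>16$, induction gives $H_k\ge16^k$. For $k=p-1$, the estimate \eqref{eq:rec3} now yields $\alpha_m\ge2^{p+1}>1$, a contradiction.
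\end{proof}

For subsets of the line, $N(KR,r/K)\le C_KN(R,r)$ for each $K\ge1$. Suppose that some fully supported measure on the above set satisfies \eqref{eq:intro} with a non-increasing function $L(r)$ in place of $25\log_2^2(4/r)$, and with any fixed constants in the radii. Given a small $\delta>0$, choose the largest $T$ with $4^{-4T}\ge\delta$. Theorem \ref{thm:line} then shows that $L(\delta)\ge c\log^2(1/\delta)$, with $c>0$ independent of $\delta$. Similarly, choosing $\eps^{-1}\le T<4\eps^{-1}$ makes $(R/r)^\eps$ bounded, and so the order $\eps^{-2}$ in Theorem \ref{thm:power} is optimal.

We finish with error terms that depend on both radii. A weight $w$ is \emph{regular} if there is $D\ge1$ such that
\begin{equation*}
  w(m,n)\le D^{|m-m'|+|n-n'|}w(m',n')
\end{equation*}
for all $0\le m<n$ and $0\le m'<n'$. This is a natural requirement, since our estimates do not keep track of constant factors in the radii. The weights used in Theorems \ref{thm:log} and \ref{thm:power} are regular.

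\begin{theorem} \label{thm:necessary}
  A regular weight $w$ is admissible if and only if for every compact metric space $X$ there are $K\ge1$ and a fully supported finite Borel measure $\mu$ on $X$ such that
  \begin{equation} \label{eq:K}
    w(m,n)\,\mu(B(x,R))\le K\,N_{r/K}(B(x,KR))\,\mu(B(x,r))
  \end{equation}
  for all $x\in X$ and $0<r\le R<1$.
\end{theorem}

\begin{proof}
  One direction is Theorem \ref{thm:main}. For the other, we first show that $K$ can be chosen uniformly. Suppose that for each integer $s\ge1$ there is a finite metric space $Y_s$ of diameter at most $4^{-s}$ on which no fully supported measure satisfies \eqref{eq:K} with $K=s$ for all $R<4^{-s}$. Form the disjoint union of the spaces $Y_s$ and one extra point. Put each point of $Y_s$ at distance $2^{-s}$ from the extra point and from $Y_t$ for all $t>s$. This is a compact metric space, so it has a constant $K$ and a measure $\mu$ as in the statement. Balls of radius at most $s4^{-s}$ centred in $Y_s$ are contained in $Y_s$, and \eqref{eq:K} becomes weaker as $K$ grows. Restricting $\mu$ to $Y_s$ with $s\ge K$ gives a contradiction. So for some $s$ there is no such $Y_s$. Scaling a metric by $4^{-s}$ shifts $m$ and $n$ by $2s$. By regularity, the single constant $K=sD^{4s}$ therefore works for all finite metric spaces of diameter at most $1$.

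  Fix an even integer $q\ge4$ with $2^{q/2}>K$, and write $W(i,k)=w(qi,qk)$. For $T\in\N$ we construct a tree of depth $T$. Let $V_0$ consist of the empty word. For $1\le k\le T$ put $B_k=T\cdot\#V_{k-1}$, and let $V_k$ consist of the words $(a_1,b_1)\cdots(a_k,b_k)$ which extend a word of $V_{k-1}$ and whose last letter is a pair of integers with
  \begin{equation*}
    1\le a_k\le T \quad\text{and}\quad 1\le b_k\le B_k^{\#\{j\le k\,:\,a_j=k\}}.
  \end{equation*}
  Let $u\in V_i$ and $i<k\le T$. Call an extension of $u$ in $V_k$ \emph{pure} if $a_{i+1}=\cdots=a_k=k$. With $h=\#\{j\le i:a_j=k\}$, there are at least $B_k^{h+k-i}$ pure extensions. The number of other extensions is at most $\#V_{k-1}\cdot T\cdot B_k^{h+k-i-1}=B_k^{h+k-i}$. Thus at least half of the extensions are pure.

  Let $X=V_T$, where two distinct words whose longest common prefix has length $j$ are at distance $2^{-qj-q/2}$. Let $\mu$ satisfy \eqref{eq:K} on $X$. A ball with radius in $[2^{-qj-q/2},2^{-qj+q/2})$ is a cylinder $[v]$ with $v\in V_j$. Apply \eqref{eq:K} with $R=2^{-qi-1}$ and $r=2^{-qk+1}$, so that $(m,n)=(qi,qk)$. The packing number in \eqref{eq:K} is then the number of extensions of $u$ in $V_k$. Summing over the pure ones, we obtain for the conditional measure
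  \begin{equation} \label{eq:pure}
    \mu(a_{i+1}=\cdots=a_k=k\mid[u])\ge\frac{W(i,k)}{2K}.
  \end{equation}
  For $0\le j<l\le T$ let $p(j,l)=\min_{v\in V_j}\mu(a_{j+1}=l\mid[v])$, and write
  \begin{equation*}
    P(j,k)=\sum_{j<l\le T,\ l\ne k}p(j,l)\le1.
  \end{equation*}
  For every $v\in V_j$ we have $\mu(a_{j+1}=k\mid[v])\le1-P(j,k)\le\exp(-P(j,k))$. Using this for $i<j<k$ in \eqref{eq:pure} and minimising over $u$ gives
  \begin{equation} \label{eq:p}
    p(i,k)\ge\frac{W(i,k)}{2K}\exp\biggl(\sum_{i<j<k}P(j,k)\biggr).
  \end{equation}

  Let $\delta=(2K(1+D^q))^{-1}$ and define $\eta^T_{T-1},\ldots,\eta^T_0$ recursively by
  \begin{equation*}
    \eta^T_i=\delta\sum_{i<k<T}W(i,k)\exp\biggl(\sum_{i<j<k}\eta^T_j\biggr).
  \end{equation*}
  We claim that $\eta_i^T\le P(i,k)$ for all $0\le i<T$ and all $k$. Assume this for all indices greater than $i$, and write $v_l=W(i,l)\exp(\sum_{i<j<l}\eta_j^T)$ for $i<l\le T$. By \eqref{eq:p} we have $p(i,l)\ge v_l/(2K)$, and by regularity $v_l\le D^qv_{l+1}$ for $i<l<T$. Hence
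  \begin{equation*}
    \eta_i^T=\delta\sum_{i<l<T}v_l\le\delta(1+D^q)\sum_{i<l\le T,\ l\ne k}v_l\le P(i,k),
  \end{equation*}
  which proves the claim. In particular, $\eta_i^T\le1$. The recursion shows that $\eta_i^T$ is non-decreasing in $T$. By monotone convergence, the limits $\eta_i\le1$ satisfy
  \begin{equation*}
    \eta_i=\delta\sum_{k>i}W(i,k)\exp\biggl(\sum_{i<j<k}\eta_j\biggr).
  \end{equation*}

  Finally, put $\eps_m=\eta_{\lfloor m/q\rfloor}/q\le\tfrac12$ and $\Lambda_m=\prod_{j<m}(1+\eps_j)$. Given $m<n$, let $i=\lfloor m/q\rfloor$ and $k=\lfloor n/q\rfloor+1>i$. Then
  \begin{equation*}
    w(m,n)\le D^{2q}W(i,k) \quad\text{and}\quad \frac{\Lambda_n}{\Lambda_m}\le\exp\biggl(\sum_{i\le j<k}\eta_j\biggr)\le3\exp\biggl(\sum_{i<j<k}\eta_j\biggr).
  \end{equation*}
  Each $k$ arises from at most $q$ values of $n$. Therefore
  \begin{equation*}
    \sum_{n>m}w(m,n)\Lambda_n\le3qD^{2q}\delta^{-1}\eta_i\Lambda_m=3q^2D^{2q}\delta^{-1}(\Lambda_{m+1}-\Lambda_m),
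  \end{equation*}
  and $w$ is admissible.
\end{proof}

The trees in this proof have unbounded branching. Theorem \ref{thm:necessary} therefore does not describe all the error terms available on doubling spaces. For error terms which depend monotonically on $r$ alone, Theorems \ref{thm:log} and \ref{thm:line} show that the answer is the same on the real line as in general compact metric spaces.

\end{document}
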